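\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_p}
\def\Qp{\mathbb{Q}_p}
\def\Qbar{\overline{\mathbb{Q}}_p}
\def\OO{\mathcal{O}}
\def\RR{\mathcal{R}}
\def\HH{\mathcal{H}}
\def\TT{\mathcal{T}}
\def\EE{\mathcal{E}}
\def\An{\mathbf{A}}
\def\pg{(\varphi,\Gamma)}
\def\Drig{\mathrm{D}_{\mathrm{rig}}}
\def\sol{\mathrm{sol}}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ur}{ur}
\DeclareMathOperator{\res}{res}
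\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title{The infinite fern is nowhere dense in the $p$-adic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. Trianguline representations are known to be Zariski dense in the deformation space of every mod $p$ representation of $G_K$. We prove that in dimension at least $2$ they are nowhere dense for the $p$-adic topology. More precisely, on a dense open set of $\Qbar$-points the associated $\pg$-module over the Robba ring is irreducible, and remains so over every finite extension of $K$. We also show that in any family with non-resonant Sen weights, either the trianguline points are nowhere dense or the family can be triangulated over a polydisc in the base. As a consequence, the infinite ferns of Gouv\^ea--Mazur and of Chenevier are nowhere dense in the global deformation spaces containing them.
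\end{abstract}

\tableofcontents

\section*{Introduction}
Let $p$ be any prime. The Galois representations attached to overconvergent eigenforms of finite slope, together with their twists, trace out a $2$-dimensional subset of a deformation space of dimension at least $3$. This subset is the \emph{infinite fern}. Gouv\^ea and Mazur \cite{GM} discovered that, in spite of its dimension, it is Zariski dense in the unobstructed case. Their theorem has been extended to unitary groups by Chenevier \cite{Ch1}, Hellmann--Margerin--Schraen \cite{HMS} and Hernandez--Schraen \cite{HS}. Zariski density allows one to carry analytic identities from the fern to the whole space. It does not tell us whether a given representation can be approximated, modulo arbitrarily high powers of $p$, by points of the fern. The present paper is concerned with this second problem.

We first recall the local form of the problem and what is known about it, and then state our results.

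\subsection*{Trianguline points of deformation spaces}
Let $K/\Qp$ be finite. A $p$-adic representation $V$ of $G_K$ has an associated $\pg$-module $\Drig(V)$ over the Robba ring. Following Colmez \cite{Co}, one calls $V$ \emph{trianguline} if $\Drig(V)$ is a successive extension of $\pg$-modules of rank $1$, and \emph{potentially trianguline} if this holds over a finite extension of $K$. Triangulinity is the local counterpart of having finite slope.

Let $X$ be the rigid generic fibre of the framed deformation ring of an $n$-dimensional mod $p$ representation of $G_K$. The crystalline points, and a fortiori the trianguline ones, are Zariski dense in $X$. This is due in increasing generality to Colmez \cite{Co}, Kisin \cite{Ki3}, Chenevier \cite{Ch2} and Nakamura \cite{Na}, and in all cases to B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP2}. In the opposite direction, Berger and Chenevier \cite{BCh} showed, for $n=2$, $K=\Qp$ and absolutely irreducible reduction, that the potentially trianguline points form a \emph{thin} set: they are covered by countably many images of affinoids of smaller dimension. A countable union of this kind may well be dense, so their theorem leaves open the following question.

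\begin{question}\label{q}
Let $n\geq2$. Are the trianguline points dense in $X(\Qbar)$ for the $p$-adic topology, or at least in some nonempty open subset? Is the infinite fern dense in some nonempty open subset of the global deformation space?
\end{question}

We know of no answer in the literature. A related problem was studied by Coleman and Stein \cite{CS}, who asked which classical eigenforms of infinite slope are limits of eigenforms of finite slope. For crystalline points the answer is trivially negative, because their Sen weights are integers. No such obstruction exists for trianguline points, whose weights are arbitrary. Trianguline points with parameters in a fixed affinoid are also easy to handle, by counting dimensions. The difficulty lies in convergent sequences of trianguline points whose slopes tend to infinity.

\subsection*{Nowhere density}
We answer both parts of Question \ref{q} in the negative. The local result requires no hypothesis on $p$, $K$, $n$ or the residual representation.

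\begin{theorem}[Theorem \ref{thm:local}]\label{thm:A}
The set of $x\in X(\Qbar)$ such that $\Drig(V_x|_{G_{K'}})$ is reducible for some finite extension $K'/K$ is nowhere dense for the $p$-adic topology. In particular, if $n\geq 2$, the potentially trianguline points are nowhere dense.
\end{theorem}

A global deformation space is much smaller than a local one, so the global question needs a statement about arbitrary families. Let $\kappa_{\sigma,1},\dots,\kappa_{\sigma,n}$ be the Sen weights of a $\pg$-module at the embedding $\sigma:K\to\Qbar$. We call the module \emph{non-resonant} if $\sum m_{\sigma,i}\kappa_{\sigma,i}\notin\Qp$ for every nonzero family of integers $(m_{\sigma,i})$ with $\sum_im_{\sigma,i}=0$ for each $\sigma$. For $n=2$ and $K=\Qp$, this says that the difference of the two weights is not in $\Qp$.

\begin{theorem}[Theorem \ref{thm:family}]\label{thm:B}
Let $D$ be a family of $\pg$-modules over a reduced irreducible rigid space $S$, with at least one non-resonant fibre. Then either the trianguline points are nowhere dense in $S(\Qbar)$, or the family $D$ admits a triangulation over a nonempty affinoid open subset of $S$, after a finite extension of the coefficient field.
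\end{theorem}

This is analogous in form to the theorem of Maulik and Poonen \cite{MP} on the locus where the Picard number jumps. The infinite fern shows that it becomes false for the Zariski topology. The interpolation theorems of Kisin \cite{Ki1} and Kedlaya--Pottharst--Xiao \cite{KPX} take as input the fact that the parameters of the triangulations are values of analytic functions. We show that $p$-adic density forces this. The same statement gives the global result.

\begin{corollary}[Corollaries \ref{cor:GM} and \ref{cor:U}]
The infinite fern of Gouv\^ea--Mazur, and the infinite fern of a definite unitary group in $n\geq2$ variables which is split at the places above $p>2$, are nowhere dense in the deformation space of any absolutely irreducible residual representation.
\end{corollary}

The proofs use the connection that Berger \cite{Be} attached to a $\pg$-module. We restrict it to a single circle, of a radius that is not a rational power of $p$. After a twist, a submodule of rank $1$ gives a horizontal section, and the slope of the submodule is bounded in terms of the winding number of this section around the circle. Suppose that the solvable part of the connection has rank $1$. Then the winding number is given by a residue which depends analytically on the point of the base. An analytic function that takes integer values on a dense set is constant, so the slopes are bounded. It remains to check that the solvable part has rank $1$. For Theorem \ref{thm:B} this follows from the residue theorem at the zeros of $t$. For Theorem \ref{thm:A} we differentiate the residue along a suitable first order deformation.

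\section*{Notation and conventions}
Put $K_\infty=K(\mu_{p^\infty})$ and $\Gamma=\mathrm{Gal}(K_\infty/K)$. Let $K_0$ and $K_0'$ be the maximal unramified extensions of $\Qp$ in $K$ and $K_\infty$. The coefficient field $L\subset\Qbar$ is a finite extension of $\Qp$ containing all conjugates of $K$ and $K_0'$. We enlarge it whenever convenient; in particular, ``irreducible'' for representations and $\pg$-modules means absolutely irreducible. We normalize $|p|=p^{-1}$.

Let $\chi$ be the cyclotomic character. We normalize class field theory so that $\chi$ restricts to $N_{K/\Qp}$ on $\OO_K^\times$. Fix a uniformizer $\varpi$ of $K$. We write $\ur(a)$ for the unramified character of $K^\times$ sending $\varpi$ to $a$, and we extend characters of $\OO_K^\times$ to $K^\times$ by $\varpi\mapsto1$. Let $\TT$ be the rigid space of continuous characters of $K^\times$. The weights of a character $\delta$ are defined by $\log\delta(u)=\sum_\sigma\wt_\sigma(\delta)\,\sigma(\log u)$ for $u\in\OO_K^\times$.

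Rigid spaces are separated and defined over $L$. A \emph{point} is a $\Qbar$-point. Topological terms refer to the $p$-adic topology on the set of points, unless the word ``Zariski'' is used. A \emph{ball} is an affinoid open subset isomorphic to a closed unit polydisc, after enlarging $L$. Every nonempty open subset of a reduced rigid space contains a ball. A nonconstant analytic function $h$ on a ball is an open map, by Weierstrass preparation along a line. Hence $h^{-1}(\Qp)$ is closed and nowhere dense.

A \emph{dense system} over a ball $B$ is a set $\Sigma$ with a map $s\mapsto x_s\in B$ whose image is dense. To \emph{shrink} is to replace $B$ by a smaller ball, and $\Sigma$ by a subset which is a dense system over it. If $\Sigma$ is a finite union of subsets, we can shrink so that $\Sigma$ is contained in one of them. If $f$ is an analytic function on $B$ with values in a Banach space and $x_0\in B$, we can make the norm of $f-f(x_0)$ arbitrarily small by shrinking around $x_0$.

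\section{Families of $\pg$-modules}
This section collects the facts on $\pg$-modules that we need. We use the definitions of \cite{KPX}. In particular, a family of representations of $G_K$ over a rigid space gives a family of $\pg$-modules over it \cite{BCo}, \cite[\S2.2]{KPX}. A family of characters $\delta$ of $K^\times$ gives a family $\RR(\delta)$ of rank $1$ \cite[Construction 6.2.4]{KPX}, and we put $D(\delta)=D\otimes\RR(\delta)$. The \emph{parameter} of a triangulation is the tuple $(\delta_1,\dots,\delta_n)$ such that its graded pieces are $\RR(\delta_1),\dots,\RR(\delta_n)$, the first being the submodule.

\subsection{Models on annuli}
The Robba ring of $K$ with coefficients in $L$ is a product, indexed by the embeddings $K_0'\to L$, of copies of the usual Robba ring over $L$ in a variable $z$. The factors are permuted cyclically by $\varphi$. We fix one factor, and call the corresponding part of a $\pg$-module its \emph{first component}. A submodule or a morphism is determined by its first component. Put
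\[
q=p^{[K_0':\Qp]},\qquad \Phi=\varphi^{[K_0':\Qp]}.
\]
The first component is stable under $\Phi$ and under an open subgroup $\Gamma'$ of $\Gamma$. The series $\Phi(z)$ has integral coefficients and is congruent to $z^q$ modulo $p$.

For an interval $J$, let $\An J$ be the annulus $|z|\in J$, and let $|\cdot|_u$ be the Gauss norm of radius $u$. Let $r\in p^{\mathbb{Q}}$ be sufficiently close to $1$, with $p^{-1}\leq r<1$. Then $\Phi$ defines a finite flat map $\An[r^{1/q},1)\to\An[r,1)$ of degree $q$, and $|\Phi(z)/z^q-1|<1$ on its source. Thus $|\Phi f|_u=|f|_{u^q}$.

Let $D$ be a family over an affinoid $B$. For $r$ close to $1$, its first component comes from a \emph{model of radius $r$}. This is a vector bundle $D^r$ on $B\times\An[r,1)$, with an isomorphism $\Phi^*D^r\cong D^r$ over $B\times\An[r^{1/q},1)$ and a commuting continuous action of $\Gamma'$. When $B$ is a point, $D^r$ is free \cite{La}.

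In general, for a closed interval $J$ with endpoints in $p^{\mathbb{Q}}$, the bundle $D^r$ becomes free on $B\times\An J$ after shrinking a ball $B$ around any given point $x_0$. Indeed, a basis of the fibre at $x_0$ lifts to sections which form a basis outside a Zariski closed set disjoint from that fibre. By the maximum principle, this set misses a tube around the fibre.

The following lemma is standard. It allows us to use a single radius for all submodules of all fibres of a family.

\begin{lemma}\label{lem:descent}
Let $M$ be a $\pg$-module over $L$ with a model $M^r$.
\begin{enumerate}
\item[(i)] Every eigenvector of $\Phi$ in the first component of $M$ extends to a section of $M^r$. In particular, morphisms of $\pg$-modules extend to models of the same radius.
\item[(ii)] Every saturated $\pg$-submodule of $M$ extends to a subbundle of $M^r$, which is a model of radius $r$.
\end{enumerate}
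\end{lemma}
\begin{proof}
Let $(e_i)$ be a basis of $M^r$. Then $(\Phi e_i)$ is a basis over $\An[r^{1/q},1)$. Suppose that $v=\sum v_ie_i$ satisfies $\Phi v=\alpha v$ and is defined on $\An[r',1)$, where $r'\geq r^{1/q}$. The coordinates of $\alpha v$ in the basis $(\Phi e_i)$ are analytic on $\An[r',1)$, and equal $\Phi(v_i)$ for $|z|$ near $1$. Applying $q^{-1}$ times the trace of $\Phi$, we see that $v_i$ extends to $\An[r'^q,1)$. Starting from $r'=r^{1/q^m}$ with $m$ large and iterating, we get the first assertion of (i). The second follows by applying it to an internal Hom.

For (ii), apply the same argument to the ratios of the Pl\"ucker coordinates of the submodule. They extend meromorphically to $\An[r,1)$ and so define a subbundle. It is compatible with $\Phi$ and $\Gamma'$ by analytic continuation.
\end{proof}

\subsection{Sen weights and cohomology}
The Lie algebra of $\Gamma$ acts on $D^r$ through Berger's operator $\nabla$ \cite{Be}, which commutes with $\Phi$. The element $t=\log[\epsilon]$ of $p$-adic Hodge theory satisfies $\nabla t=t$ and $\Phi t=qt$. On functions we have $\nabla(f)\,dt/t=df$.

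We always take $r$ close enough to $1$ for the following standard description to apply. The function $t$ has infinitely many zeros in $\An[r,1)$, all of them simple, and each zero $\zeta$ determines an embedding $\sigma(\zeta):K\to L$. The characteristic polynomial of $\nabla$ on the fibre of $D^r$ at $\zeta$ is the Sen polynomial of $D$ at $\sigma(\zeta)$. Its coefficients are analytic functions on the base, and its roots are the \emph{Sen weights}. With this sign convention, $\RR(\delta)$ has weights $\wt_\sigma(\delta)$ and $\chi$ has weight $1$.

\begin{theorem}[{\cite{Li}, \cite[\S2.3, \S4.4, Theorem 6.2.14]{KPX}}]\label{thm:coh}
Let $M$ be a $\pg$-module over $L$.
\begin{enumerate}
\item[(i)] The spaces $H^i(M)$, $0\leq i\leq2$, are finite dimensional, with Euler characteristic $-[K:\Qp]\operatorname{rank}M$, and $H^i(M)$ is dual to $H^{2-i}(M^\vee(\chi))$. If $M=\Drig(V)$, then $H^i(M)=H^i(G_K,V)$.
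\item[(ii)] If $M$ has rank $1$, then $M\cong\RR(\delta)$ for a unique $\delta$.
\item[(iii)] The cohomology of a family over an affinoid is computed by a perfect complex whose formation commutes with base change.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:vanish}
If $M$ has no Sen weight in $\Z_{\leq0}$, then $H^0(M)=0$. If $M$ has no Sen weight in $\Z_{\geq1}$, then $H^2(M)=0$.
\end{lemma}
\begin{proof}
A nonzero $v\in H^0(M)$ is killed by $\nabla$. Near a zero $\zeta$ of $t$, write $v=t^jw$ with $j\geq0$ and $w(\zeta)\neq0$. Then $\nabla w=-jw$, so $-j$ is a Sen weight. The second assertion follows by duality.
\end{proof}

We need only the following special case of the global triangulation theorem.

\begin{theorem}[{\cite[Corollary 6.3.10]{KPX}}]\label{thm:KPX}
Let $D$ be a family of rank $n$ over a ball $B$, and let $\delta:B\to\TT^n$ be a morphism. Suppose that for a Zariski dense set of points $x$, the fibre $D_x$ has a triangulation with parameter $\delta(x)$, and $\wt_\sigma(\delta_i(x)/\delta_j(x))\notin\Z$ for all $\sigma$ and all $i\neq j$. Then $D$ has a triangulation with parameter $\delta$ over some smaller ball.
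\end{theorem}

By Lemma \ref{lem:vanish}, the condition on the weights makes these triangulations strict in the sense of \cite{KPX}. We also record the form in which we count dimensions.

\begin{lemma}\label{lem:dim}
Let $Y$ be a quasi-compact rigid space and $B$ a ball. If a morphism $Y\to B$ has dense image, then $\dim Y\geq\dim B$.
\end{lemma}
\begin{proof}
Cover $Y$ by finitely many affinoids $Y_i$. The residue classes of $B$ are open, so each of them meets the image. Hence the images of the reductions $\widetilde{Y}_i$ cover the $\overline{\mathbb{F}}_p$-points of the affine space $\widetilde{B}$. It remains to note that $\dim\widetilde{Y}_i=\dim Y_i$.
\end{proof}

\section{Differential modules on a circle}
In this section we study the solvable part of a differential module on a circle, and its exponent. The exponent is the simplest of the invariants studied by Christol and Mebkhout \cite{CMe}. The main point is that the exponent of the solvable part is generically constant in a family.

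\subsection{Solvable modules}
Fix a real number $\rho\in(0,1)$ which is not in $p^{\mathbb{Q}}$. Let
\[
\HH=\Big\{\sum_{i\in\Z}c_iz^i\ :\ c_i\in L,\ |c_i|\rho^i\to0\text{ as }|i|\to\infty\Big\},
\]
with the norm $|\cdot|_\rho$. A nonzero $f\in\HH$ has a unique monomial of largest norm. Its degree $N(f)$ is the \emph{winding number} of $f$. Thus $f=cz^{N(f)}(1+g)$ with $|g|_\rho<1$. It follows that $\HH$ is a field, namely the completion of $L(z)$ for $|\cdot|_\rho$.

Put $\theta=z\,d/dz$, and write $[f]$ for the constant term of $f$. Since $\theta\log(1+g)$ has no constant term, we have
\begin{equation}\label{eq:wind}
[\theta f/f]=N(f).
\end{equation}

A \emph{differential module} is a finite dimensional $\HH$-vector space $W$ with an operator $\theta$ satisfying the Leibniz rule. We give it the supremum norm for some basis. If $G$ is the matrix of $\theta$ in a basis, the \emph{exponent} of $W$ is
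\[
\nu(W)=[\tr G]\in L/\Z.
\]
By \eqref{eq:wind}, it does not depend on the basis. We call $W$ \emph{solvable} if the operator norms of $\binom{\theta}{m}=\frac{z^m}{m!}(\frac{d}{dz})^m$ on $W$ satisfy $\limsup_m\|\binom{\theta}{m}\|^{1/m}\leq1$. In the terminology of \cite{Ke}, this means that $W$ has intrinsic radius $1$.

\begin{theorem}[{\cite{DR}, \cite{CD}; see \cite[Lemma 9.4.6, Theorem 10.6.2]{Ke}}]\label{thm:DR}
The class of solvable modules contains $\HH$ and is stable under subquotients, extensions, tensor products and duals. Every differential module $W$ has a unique decomposition $W=W^\sol\oplus W'$ such that $W^\sol$ is solvable and $W'$ has no nonzero solvable subquotient.
\end{theorem}

In particular, $W\mapsto W^\sol$ is an exact functor, and it commutes with enlarging $L$.

\begin{lemma}\label{lem:sol}
Let $W$ be a differential module.
\begin{enumerate}
\item[(i)] If $W$ is solvable, then $\nu(W)\in\Zp/\Z$.
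\item[(ii)] The map $\theta:W\to W$ is bijective if and only if $W^\sol=0$. In this case its inverse is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that if $W\neq0$ is solvable and $\eta>0$, then
\begin{equation}\label{eq:almost}
|\theta w|\leq\eta|w|\quad\text{for some nonzero }w\in W.
\end{equation}
Choose $h$ with $p^{-h}<\eta$. Let $\mathrm{LA}_h$ be the Banach algebra of $L$-valued functions of $y\in\Zp$ which are analytic on each coset of $p^h\Zp$. By Amice's theorem \cite{Am}, the functions $\lfloor m/p^h\rfloor!\binom{y}{m}$ form an orthonormal basis of $\mathrm{LA}_h$. The numbers $|\lfloor m/p^h\rfloor!|$ decay exponentially. Hence the map $P\mapsto P(\theta)$ on polynomials extends to a continuous homomorphism from $\mathrm{LA}_h$ to the algebra of bounded $L$-linear operators on $W$.

Let $e$ be the image of $1_{p^h\Zp}$. Since $z^{-j}P(\theta)z^j=P(\theta+j)$, the operators $z^{-j}ez^j$ for $0\leq j<p^h$ add up to $1$. So $e\neq0$. The functions $(y/p^h)^m1_{p^h\Zp}$ have norm $1$, so a nonzero $w_0\in eW$ satisfies $|\theta^mw_0|=O(p^{-hm})$. Therefore one of the nonzero vectors $\theta^mw_0$ satisfies \eqref{eq:almost}.

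To prove (i), we may replace $W$ by its determinant and assume that it has a basis $v$ with $\theta v=\omega v$. Write the vector in \eqref{eq:almost} as $fv$. Then $|\omega+\theta f/f|_\rho\leq\eta$, and so $|[\omega]+N(f)|\leq\eta$. As $\eta$ is arbitrary, $[\omega]\in\Zp$.

For (ii), suppose that $\theta$ is bijective. Its inverse is bounded by the open mapping theorem, so \eqref{eq:almost} forces $W^\sol=0$. Conversely, suppose that $W^\sol=0$. Then $\theta$ is injective, because a horizontal vector spans a solvable submodule. Given $w\in W$, form the extension $W\oplus\HH v$ of $\HH$ by $W$ with $\theta v=w$. Its solvable part maps isomorphically to $\HH$. Hence $v-w'$ is horizontal for some $w'\in W$, and $w=\theta w'$.
\end{proof}

\subsection{Variation in families}
For a ball $B$, put $\HH_B=\OO(B)\widehat{\otimes}_L\HH$. Taking the constant term defines a map $[\,\cdot\,]:\HH_B\to\OO(B)$.

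\begin{proposition}\label{prop:constant}
Let $W$ be a finite free $\HH_B$-module with an $\OO(B)$-linear operator $\theta$ satisfying the Leibniz rule. After replacing $B$ by a smaller ball, there is a decomposition $W=W^1\oplus W^2$ into free $\theta$-stable submodules such that:
\begin{enumerate}
\item[(i)] $W^1_x=W_x^\sol$ for every $x\in B$;
\item[(ii)] if $G^1$ is the matrix of $\theta$ in a basis of $W^1$, then $[\tr G^1]\in\OO(B)$ is constant.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $x_0\in B$ at which the rank of $W_{x}^\sol$ is minimal, and write $W_{x_0}=U_1\oplus U_2$ as in Theorem \ref{thm:DR}, with $U_1$ solvable. Choose a basis of $W$ adapted to this decomposition at $x_0$. Then $\theta$ acts on column vectors by $\theta+G^0+G'$, where $G^0=\mathrm{diag}(G^0_{11},G^0_{22})$ has entries in $\HH$ and $G'$ vanishes at $x_0$. Shrinking around $x_0$, we may assume that $|G'|\leq\eta$, with $\eta$ as small as we wish.

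The graph of a matrix $Z$, viewed as a map from the first block to the second, is $\theta$-stable if and only if
\begin{equation}\label{eq:ric}
\theta Z+G^0_{22}Z-ZG^0_{11}=-G'_{21}-G'_{22}Z+ZG'_{11}+ZG'_{12}Z.
\end{equation}
The left side is the operator $\theta$ of $\Hom(U_1,U_2)$, extended $\OO(B)$-linearly. If $U$ is a solvable submodule of $\Hom(U_1,U_2)$, the image of $U\otimes U_1$ in $U_2$ is solvable, hence zero. So $U=0$, and the left side has a bounded inverse by Lemma \ref{lem:sol}. The norm of this inverse does not depend on $B$. For small $\eta$, the contraction principle gives a solution of \eqref{eq:ric} with $|Z|=O(\eta)$. Let $W^1$ be its graph.

The dual module $\Hom(U_2,U_1)$ also has no solvable part, so the same argument gives a $\theta$-stable graph $W^2$ over the second block. For small $\eta$ we have $W=W^1\oplus W^2$.

The matrix of $\theta$ on $W^2$ differs from $G^0_{22}$ by $O(\eta)$. For small $\eta$, the operator $\theta$ is therefore bijective on $W^2_x$ for every $x\in B$. By Lemma \ref{lem:sol}, $W^\sol_x\subseteq W^1_x$. Equality holds by the choice of $x_0$, which proves (i). By the same lemma, the analytic function $[\tr G^1]$ takes all its values in $\Zp$. So it is constant.
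\end{proof}

\subsection{The differential module of a $\pg$-module}
Let $D$ be a family over a ball $B$, with a model of radius $r$. We say that $\rho$ is \emph{admissible} if $r^{1/q}<\rho<1$ and $\rho\notin p^{\mathbb{Q}}$. For such $\rho$, let $D_\rho$ be the base change of $D^r$ to $\HH_B$, with the operator
\[
\theta=\frac{\theta t}{t}\,\nabla.
\]
It satisfies the Leibniz rule, and $D_\rho$ is free after shrinking $B$.

Let $Z_\rho$ be the finite set of zeros of $t$ in $\An(\rho,\rho^{1/q})$. Every zero of $t$ in $\An(\rho,1)$ is mapped into $Z_\rho$ by a power of $\Phi$, so $Z_\rho$ is not empty. Since $\Phi t=qt$, the winding number of $t$ at radius $\rho^{1/q}$ is $q$ times its winding number $N(t)$ at radius $\rho$. Therefore
\begin{equation}\label{eq:Nt}
(q-1)N(t)=\#Z_\rho>0.
\end{equation}

\begin{lemma}\label{lem:residue}
Let $M\cong\RR(\delta)$ be a $\pg$-module over $L$ with a model of radius $r$, and let $\rho$ be admissible. Then
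\[
(q-1)\,\nu(M_\rho)\equiv\sum_{\zeta\in Z_\rho}\wt_{\sigma(\zeta)}(\delta)\pmod{\Z}.
\]
In particular, $M_\rho$ is not solvable if the right side is not in $\Qp$.
\end{lemma}
\begin{proof}
Let $v$ be a basis of $M^r$, with $\nabla v=cv$ and $\Phi v=av$. Consider the meromorphic form $\omega=c\,dt/t$. For $u\notin p^{\mathbb{Q}}$, let $\res_u$ denote the coefficient of $dz/z$ in the expansion on the circle of radius $u$. Then $\res_\rho\omega$ represents $\nu(M_\rho)$.

Since $\nabla$ commutes with $\Phi$, we have $\Phi^*\omega=\omega+da/a$. Also $\res_{\rho^{1/q}}\Phi^*\omega=q\res_\rho\omega$, as one checks on the forms $z^i\,dz/z$. By \eqref{eq:wind}, it follows that $q\res_\rho\omega\equiv\res_{\rho^{1/q}}\omega$ modulo $\Z$. On the other hand, the residue theorem gives
\[
\res_{\rho^{1/q}}\omega-\res_\rho\omega=\sum_{\zeta\in Z_\rho}c(\zeta),
\]
and $c(\zeta)=\wt_{\sigma(\zeta)}(\delta)$. This proves the congruence. The last assertion follows from Lemma \ref{lem:sol}(i).
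\end{proof}

\section{Interpolation of submodules of rank one}
We now consider a family with a saturated submodule $\RR(\delta_s)$ in each of a dense set of fibres. No relation between the characters $\delta_s$ is assumed. We interpolate their restrictions to $\OO_K^\times$ in subsection 3.1, and their values at $\varpi$ in subsection 3.2. Theorem \ref{thm:B} is deduced in subsection 3.3.

\subsection{Restriction to the units}
\begin{lemma}\label{lem:conductor}
Let $E$ be a family over a ball $B$, and let $\rho$ be admissible, with $E_\rho$ free. There is an open subgroup $U\subseteq\OO_K^\times$ with the following property. If $x\in B$ and $\ell\cong\RR(\delta)$ is a saturated submodule of $E_x$, then $|\delta(u)^{q-1}-1|\leq\rho$ for all $u\in U$.
\end{lemma}
\begin{proof}
Fix a basis of $E_\rho$. By continuity, there is an open subgroup $\Gamma_0\subseteq\Gamma'$ such that for $\gamma\in\Gamma_0$, both $\gamma(z)/z$ and the matrix of $\gamma$ on $E_\rho$ are within distance $\rho$ of $1$. Then
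\begin{equation}\label{eq:gamma}
|\gamma w-w|\leq\rho|w|\qquad(\gamma\in\Gamma_0,\ x\in B,\ w\in E_{x,\rho}).
\end{equation}
Let $G_0$ be the inverse image of $\Gamma_0$ in $G_K$. We take for $U$ the intersection of $\OO_K^\times$ with the image of $G_0$ in $G_K^{\mathrm{ab}}$.

Given $x$ and $\ell$, enlarge $L$ so that both are defined over it. Put $\Lambda=\OO_L/\{c:|c|\leq\rho\}$. This ring has characteristic $p$, because $\rho\geq p^{-1}$. Let $\mathcal{U}$ be the set of invertible functions $f=\sum c_iz^i$ on $\An[r^{1/q},1)$ with $N(f)=0$ and $|c_0-1|\leq\rho$. As such an $f$ has no zeros, its constant term dominates at every radius in $[\rho,1)$. Hence $|c_i|\leq1$ for $i>0$ and $|c_i|\leq\rho^{|i|}$ for $i<0$. So $f$ has integral coefficients, and its image in $\Lambda((z))$ lies in $1+z\Lambda[[z]]$.

By Lemma \ref{lem:descent}, $\ell$ extends to a line subbundle of $E^r_x$. Let $v$ be a basis of it, and write $\Phi v=av$ and $\gamma v=b_\gamma v$. We have $a=cz^ma_1$ with $c\in L^\times$, $m\in\Z$ and $a_1\in\mathcal{U}$. For $\gamma\in\Gamma_0$, both $\gamma(z)/z$ and $b_\gamma$ belong to $\mathcal{U}$, the latter by \eqref{eq:gamma}.

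An unramified twist of $\delta$ multiplies $c$ by a constant, and changes neither $b_\gamma$ nor $\delta|_{\OO_K^\times}$. So we may assume that $\delta$ is unitary, and view it as a character of $G_K$. Units of the Robba ring are bounded. Hence a scalar multiple of $v$ is a basis of the first component of Fontaine's integral $\pg$-module of $\OO_L(\delta)$. In particular $|c|=1$, and after a further unramified twist we may assume that $c=1$.

In the first component of the $\pg$-module of $\Lambda(\delta^{q-1})$, which is free of rank $1$ over $\Lambda((z))$, consider the basis
\[
v'=z^{-m}\prod_{j\geq0}\Phi^j(a_1)^{q-1}\cdot v^{\otimes(q-1)}.
\]
Here $\Phi(z)=z^q$, so the product converges in $1+z\Lambda[[z]]$ and $\Phi v'=v'$. For $\gamma\in\Gamma_0$, the ratio $\gamma(v')/v'$ lies in $1+z\Lambda[[z]]$ and is fixed by $\Phi$. So it equals $1$. The sum of the $\varphi^jv'$ for $0\leq j<[K_0':\Qp]$ is thus a basis of the whole module fixed by $\varphi$ and $\Gamma_0$. By Fontaine's equivalence \cite{Fo}, $G_0$ acts trivially on $\Lambda(\delta^{q-1})$.
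\end{proof}

\begin{proposition}\label{prop:units}
Let $E$ be a family over a ball $B$ whose Sen weights are given by analytic functions. Let $\Sigma$ be a dense system over $B$, and for $s\in\Sigma$ let $\ell_s\cong\RR(\delta_s)$ be a saturated submodule of $E_{x_s}$. After shrinking, there is a continuous character $\psi:\OO_K^\times\to\OO(B)^\times$ such that $\delta_s|_{\OO_K^\times}=\psi_{x_s}$ for all $s\in\Sigma$.
\end{proposition}
\begin{proof}
Shrink so that Lemma \ref{lem:conductor} applies. Let $\mathcal{W}$ be the group of continuous characters $\mu:\OO_K^\times\to\Qbar^\times$ with $|\mu^{q-1}-1|\leq\rho$ on $U$. Only finitely many roots of unity are within distance $\rho$ of $1$. So the elements of $\mathcal{W}$ with all weights zero have bounded order, and they are finite in number because $\OO_K^\times$ is topologically finitely generated. Hence $\mathcal{W}$ has only finitely many elements with any given weights.

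The weights of $\delta_s$ are among the Sen weights of $E_{x_s}$. After shrinking, we may assume that $\wt_\sigma(\delta_s)=\kappa_\sigma(x_s)$ for fixed $\kappa_\sigma\in\OO(B)$. Shrinking around a point $x_0$, we may also assume that
\[
\psi_0(u)=\exp\Big(\sum_\sigma(\kappa_\sigma-\kappa_\sigma(x_0))\,\sigma(\log u)\Big)
\]
defines a character $\OO_K^\times\to\OO(B)^\times$ with $|\psi_0-1|\leq\rho$. The characters $\delta_s\psi_{0,x_s}^{-1}$ of $\OO_K^\times$ then lie in $\mathcal{W}$ and have weights $\kappa_\sigma(x_0)$. They form a finite set, so after shrinking they are all equal to one character $\mu$. Put $\psi=\mu\psi_0$.
\end{proof}

\subsection{Frobenius eigenvalues}
\begin{proposition}\label{prop:main}
Let $E$ be a family over a ball $B$, and let $\rho$ be admissible. Let $\Sigma$ be a dense system over $B$, and for $s\in\Sigma$ let $\ell_s\cong\RR(\ur(a_s))$ be a saturated submodule of $E_{x_s}$. Suppose that $(E_{x_s,\rho})^\sol$ has rank $1$ for every $s$. After shrinking, there are
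\[
a\in\OO(B)^\times\qquad\text{and}\qquad v\in H^0(E(\ur(a)^{-1}))
\]
such that, for all $s\in\Sigma$, we have $a(x_s)=a_s$ and $v(x_s)$ generates $\ell_s$.
\end{proposition}
\begin{proof}
\emph{Step 1: the winding numbers are constant.} Shrink so that $E^r$ is free on $B\times\An J$, where $J$ contains $[\rho^q,\rho^{1/q}]$. All coordinates and norms below refer to one fixed basis. Shrink further so that Proposition \ref{prop:constant} applies to $E_\rho$. Then $W^1$ has rank $1$. Let $e$ be a basis of it, with $\theta e=\omega e$. The function $[\omega]$ is a constant $\nu$.

Choose $x_0\in B$ and an index $i$ such that the coordinate $e_i(x_0)$ has norm $|e(x_0)|$. Shrinking around $x_0$, we may assume that $|e(x)-e(x_0)|<|e(x_0)|$ on $B$. Then for every $x\in B$ we have $|e_i(x)|_\rho=|e(x)|$, and $N(e_i(x))$ is an integer $N_0$ independent of $x$.

The first component of $\ell_s$ has a basis $v_s$ such that
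\[
\nabla v_s=0,\qquad\Phi v_s=\alpha_sv_s,\qquad\text{where }\alpha_s=a_s^{[K_0':K_0]}.
\]
By Lemma \ref{lem:descent}, $v_s$ is a section of $E^r_{x_s}$. Being horizontal, it lies in the solvable part of $E_{x_s,\rho}$. So $v_s=f_s\,e(x_s)$ with $f_s\in\HH^\times$ and $\theta f_s/f_s=-\omega(x_s)$. By \eqref{eq:wind}, $N(f_s)=-\nu$. Thus the $i$-th coordinate of $v_s$ has the largest norm at radius $\rho$, and its winding number $N_1=N_0-\nu$ is independent of $s$.

\emph{Step 2: the slopes are bounded.} For $u\in J$, let $\lambda_s(u)$ be the logarithm of the norm of $v_s$ at radius $u$. This is a convex function of $\log u$. Put
\[
\Delta_s=\lambda_s(\rho)-\lambda_s(\rho^q),\qquad\Delta'_s=\lambda_s(\rho^{1/q})-\lambda_s(\rho).
\]
The matrix of $\Phi$ and its inverse are bounded on $B\times\An[\rho,\rho^{1/q}]$. So the relation $\Phi v_s=\alpha_sv_s$ gives
\[
\Delta_s=-\log|\alpha_s|+O(1),\qquad\Delta'_s=-\log|\alpha_s|+O(1),
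\]
with bounds independent of $s$. The monomial of degree $N_1$ in the $i$-th coordinate of $v_s$ shows that
\[
\Delta_s\leq N_1(q-1)\log(1/\rho).
\]
So $-\log|\alpha_s|$ is bounded above. Convexity gives $\Delta_s\leq q\Delta_s'$, so $-(q-1)\log|\alpha_s|$ is bounded below. Hence all the $a_s$ lie in one closed annulus $A\subset\mathbb{G}_m$.

\emph{Step 3: interpolation.} Let $Y$ be the reduced Zariski closure of the points $y_s=(x_s,a_s)$ in $B\times A$. Let $a$ be the coordinate on $A$, and consider the family $F=E(\ur(a)^{-1})$ over $Y$. By Lemma \ref{lem:dim}, some irreducible component of $Y$ has dimension at least $\dim B$. By Theorem \ref{thm:coh}(iii), this component contains a nonempty smooth Zariski open subset $Y^\circ$ of $Y$ on which the sheaves $H^j(F)$ are locally free and commute with base change.

For every $x\in B$, the horizontal vectors of $E_{x,\rho}$ lie in $W^1_x$, so they span a space of dimension at most $1$. By Lemma \ref{lem:descent}, $H^0(F_y)$ embeds in this space whenever $y$ lies over $x$. It is nonzero for $y=y_s$. Therefore $H^0(F)$ is a line bundle on $Y^\circ$. It follows that for $y\in Y^\circ$ over $x$, the number $a(y)^{[K_0':K_0]}$ is the eigenvalue of $\Phi$ on the unique line of horizontal sections of $E^r_x$. So $Y^\circ\to B$ has finite fibres.

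Thus $\dim Y^\circ=\dim B$. Since we are in characteristic $0$, the map $Y^\circ\to B$ is \'etale at some point, and it has a section over a smaller ball. Pulling back $a$ and a local generator of $H^0(F)$, we obtain $a\in\OO(B)^\times$ and a section $v$ which is nonzero in every fibre. If $x_s$ lies in this ball, the first component of $v(x_s)$ is horizontal, so it is a nonzero scalar multiple of $v_s$. Hence $v(x_s)$ generates $\ell_s$, and $a(x_s)=a_s$ by Theorem \ref{thm:coh}(ii).
\end{proof}

\subsection{Triangulations}
\begin{definition}
A family of integers $m=(m_{\sigma,i})$, indexed by the embeddings $\sigma$ of $K$ and by $1\leq i\leq n$, is \emph{balanced} if it is nonzero and $\sum_im_{\sigma,i}=0$ for each $\sigma$. A $\pg$-module of rank $n$ with Sen weights $\kappa_{\sigma,i}$ is \emph{non-resonant} if $h_m=\sum m_{\sigma,i}\kappa_{\sigma,i}$ lies outside $\Qp$ for every balanced $m$.
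\end{definition}

In this subsection, $S$ is a reduced irreducible rigid space, and $D$ is a family of rank $n$ over $S$ with at least one non-resonant fibre.

\begin{lemma}\label{lem:weights}
Every ball in $S$ contains a ball on which the Sen weights of $D$ are given by analytic functions $\kappa_{\sigma,i}$. On such a ball, $h_m^{-1}(\Qp)$ is closed and nowhere dense for every balanced $m$.
\end{lemma}
\begin{proof}
The discriminants of the Sen polynomials are nonzero at a non-resonant point. So they do not vanish identically on any ball, which gives the first assertion. For the second, we must exclude that $h_m$ is a constant $c\in\Qp$. Consider $\prod_w(h_{wm}-c)$, where $w$ runs over all ways of permuting the indices $i$ for each $\sigma$. This is a polynomial in the coefficients of the Sen polynomials, hence an analytic function on $S$. It is nonzero at a non-resonant point, so it cannot vanish on a ball.
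\end{proof}

\begin{theorem}\label{thm:family}
Let $\Sigma$ be a dense system over a ball $B\subseteq S$. For each $s\in\Sigma$, suppose given a triangulation of $D_{x_s}$ with parameter $\delta_s\in\TT^n$. After shrinking, there is a morphism $\delta:B\to\TT^n$ such that $\delta(x_s)=\delta_s$ for all $s\in\Sigma$, and $D|_B$ has a triangulation with parameter $\delta$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:weights}, we may assume that the Sen weights are analytic functions $\kappa_{\sigma,i}$, and that for $i\neq j$ the function $\kappa_{\sigma,i}-\kappa_{\sigma,j}$ takes no value in $\Qp$. After shrinking and renumbering, $\wt_\sigma(\delta_{s,i})=\kappa_{\sigma,i}(x_s)$ for all $s$.

For $1\leq k\leq n$, the determinant of the $k$-th step of the triangulation is a saturated submodule $\RR(\delta_{s,1}\cdots\delta_{s,k})$ of $\bigwedge^kD_{x_s}$. Apply Proposition \ref{prop:units} for each $k$ in turn, and call the resulting characters $\psi_k$. Put $E_k=(\bigwedge^kD)(\psi_k^{-1})$. Then $E_{k,x_s}$ has a saturated submodule $\ell_{k,s}$ whose character is unramified. Choose models of a common radius $r$ for the $E_k$, and an admissible $\rho$.

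The module $E_{k,x_s}/\ell_{k,s}$ is a successive extension of modules of rank $1$, indexed by the $k$-element subsets $I\neq\{1,\dots,k\}$ of $\{1,\dots,n\}$. By Lemma \ref{lem:descent}, this filtration extends to the model of radius $r$. For the piece indexed by $I$, the sum in Lemma \ref{lem:residue} is the value at $x_s$ of
\[
\sum_{\zeta\in Z_\rho}\Big(\sum_{i\in I}\kappa_{\sigma(\zeta),i}-\sum_{i\leq k}\kappa_{\sigma(\zeta),i}\Big).
\]
Since $Z_\rho$ is not empty, this function is $h_m$ for a balanced $m$. There are finitely many pairs $(k,I)$, so by Lemma \ref{lem:weights} we can shrink until none of these functions takes a value in $\Qp$. Then $(E_{k,x_s,\rho})^\sol$ has rank $1$.

Proposition \ref{prop:main} now gives units $a_k\in\OO(B)^\times$, after shrinking. Define $\delta$ by $\delta_1\cdots\delta_k=\psi_k\ur(a_k)$. Then $\delta(x_s)=\delta_s$, and the last assertion follows from Theorem \ref{thm:KPX}.
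\end{proof}

If the trianguline points of $S$ are not nowhere dense, they are dense in some ball. So Theorem \ref{thm:B} follows.

\section{Irreducibility in local deformation spaces}
Let $\overline{V}$ be an $n$-dimensional representation of $G_K$ over the residue field of $L$, and let $X$ be the rigid generic fibre of its framed deformation ring. Let $V$ be the universal representation over $X$, and put $D=\Drig(V)$. A $\pg$-module is \emph{reducible} if it has a saturated submodule other than $0$ and itself. Our aim in this section is to prove the following.

\begin{theorem}\label{thm:local}
The set of $x\in X$ such that $\Drig(V_x|_{G_{K'}})$ is reducible for some finite extension $K'/K$ is nowhere dense in $X$.
\end{theorem}

\subsection{Generic Sen weights}
\begin{theorem}[{\cite{BIP1}, \cite[Theorem 3.3]{BIP2}}]\label{thm:BIP}
The space $X$ is reduced and equidimensional of dimension $n^2(1+[K:\Qp])$. The crystalline points with regular Hodge--Tate weights are Zariski dense in it.
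\end{theorem}

The completed local ring of $X$ at $x$ is the framed deformation ring of $V_x$ \cite[\S2.3]{Ki2}. So the tangent space $T_xX$ surjects onto $H^1(\End D_x)$, which classifies deformations of $D_x$ over $L[\eps]=L[\eps]/(\eps^2)$. By the Euler characteristic formula, $\dim T_xX=\dim X+\dim H^2(\End D_x)$. Hence $H^2(\End D_x)=0$ at every smooth point.

We call $x$ \emph{generic} if it is a smooth point and the number $1$ together with the $n[K:\Qp]$ Sen weights of $D_x$ forms a linearly independent family over $\Qp$.

\begin{lemma}\label{lem:generic}
The generic points form a dense open subset of $X$.
\end{lemma}
\begin{proof}
The condition of linear independence defines a dense open subset of $\Qbar^{\,n[K:\Qp]}$. By Theorem \ref{thm:BIP}, the smooth points at which every Sen polynomial has distinct roots are dense in $X$. Near such a point $x$ the weights are analytic functions. It is enough to show that they define a submersion at $x$.

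Put $M=\End D_x$. We claim that $H^2(tM)=0$. The dual of this space is $H^0(t^{-1}M(\chi))$. Its elements have the form $t^{-1}f$, where $f\in M$ is fixed by $\Gamma$ and satisfies $\varphi f=pf$. The coefficients $c_j=\tr\bigwedge^jf$, for $j\geq1$, are killed by $\nabla$, so they are constant on each factor of the Robba ring. They also satisfy $\Phi c_j=q^jc_j$. So they vanish, and $f$ is nilpotent. At each zero of $t$, the map $f$ commutes with $\nabla$, which has distinct eigenvalues. Therefore $f$ vanishes there, and $f\in tM$. Thus $t^{-1}f$ lies in $H^0(M(\chi))$, which is dual to $H^2(M)=0$. This proves the claim.

It follows that $H^1(M)\to H^1(M/tM)$ is surjective. Let $e$ be the projector of $D_x/tD_x$ onto the eigenspace of $\nabla$ belonging to one weight $\kappa_{\sigma,i}$. It is a polynomial in $\nabla$ with coefficients in $K\otimes_{\Qp}L$, so it commutes with $\varphi$ and $\Gamma$. Deform $D_x/tD_x$ by keeping $\varphi$ and letting $\gamma$ act as $(1+\eps\log\chi(\gamma)\,e)\gamma$. By surjectivity, this lifts to a deformation of $D_x$. It adds $\eps$ to $\kappa_{\sigma,i}$ and leaves the other weights unchanged.
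\end{proof}

\subsection{The reducible locus}
\begin{proposition}\label{prop:red}
The set of $x\in X$ such that $D_x$ is reducible is nowhere dense.
\end{proposition}
\begin{proof}
Suppose not. Then there are a ball $B$ of generic points, a dense system $\Sigma$ over $B$, and saturated submodules $D'_s\subset D_{x_s}$ of a fixed rank $k$ with $0<k<n$. After shrinking, the Sen weights of $D$ are analytic functions $\kappa_{\sigma,i}$, and those of $D'_s$ are the $\kappa_{\sigma,i}(x_s)$ with $i\leq k$.

Apply Proposition \ref{prop:units} to $\det D'_s\subset\bigwedge^kD_{x_s}$. By density, the resulting character $\psi$ has weights $\sum_{i\leq k}\kappa_{\sigma,i}$. Put $E=(\bigwedge^kD)(\psi^{-1})$ and choose an admissible $\rho$. Shrink so that $E_\rho=W^1\oplus W^2$ as in Proposition \ref{prop:constant}.

For $s\in\Sigma$, write $x=x_s$, $D'=D'_s$ and $D''=D_x/D'$. The module $E_x$ has an increasing filtration with graded pieces
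\[
\gr_jE_x=\big(\textstyle\bigwedge^{k-j}D'\otimes\bigwedge^jD''\big)(\psi_x^{-1}),\qquad j\geq0.
\]
The submodule $\ell=\gr_0E_x$ has rank $1$ and unramified character. Since $x$ is generic, $\gr_jE_x$ has no integral Sen weight for $j\geq1$. Let $\mathfrak{p}\subset\End D_x$ be the submodule of endomorphisms preserving $D'$. Its only integral weight is $0$, so Lemma \ref{lem:vanish} gives
\begin{equation}\label{eq:H2}
H^2(\mathfrak{p})=0,\qquad H^2(\Hom(D'',D'))=0.
\end{equation}

\emph{Step 1: $W^1$ has rank $1$.} By \eqref{eq:H2}, the map $H^1(\mathfrak{p})\to H^1(\End D')\oplus H^1(\End D'')$ is surjective. Put $\tau=1+\eps\log\chi$, a character of $\Gamma$ with values in $L[\eps]^\times$. Then there is a deformation of $D_x$ which is an extension of $D''\otimes L[\eps]$ by $D'\otimes\tau$. It equals $\xi^*D$ for some tangent vector $\xi\in T_xB$.

Along $\xi$, each $\kappa_{\sigma,i}$ with $i\leq k$ has derivative $1$. A character $\OO_K^\times\to1+\eps L$ is determined by its weights, so $\xi^*\psi=\psi_x\tau^k$ up to an unramified character. Hence $\xi^*E$ has a filtration whose graded pieces are $\gr_jE_x\otimes\tau^{-j}$, up to an unramified twist.

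View $\xi^*E$ as a $\pg$-module over $L$. By Lemma \ref{lem:descent}, the filtration and the description of its graded pieces extend to the models. Unramified twists do not affect $\nabla$. So $(\xi^*E)_\rho$ has a filtration whose graded pieces are the modules $(\gr_jE_x)_\rho\otimes L[\eps]$, with the operators
\begin{equation}\label{eq:twisted}
\theta-j\eps\,\frac{\theta t}{t}.
\end{equation}

Each $\xi^*W^i$ is an extension of $W^i_x$ by itself, so $\xi^*W^1$ is the solvable part of $(\xi^*E)_\rho$. Taking solvable parts is exact. Therefore $\xi^*W^1$ has a filtration whose graded pieces are the free $\HH[\eps]$-modules $(\gr_jE_x)_\rho^\sol\otimes L[\eps]$, again with the operators \eqref{eq:twisted}. Let $d_j$ be the rank of $(\gr_jE_x)^\sol_\rho$. If $G$ is the matrix of $\theta$ in a basis adapted to this filtration, the coefficient of $\eps$ in $[\tr G]$ is
\begin{equation}\label{eq:derivative}
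-N(t)\sum_jj\,d_j.
\end{equation}

This coefficient is independent of the basis. Indeed, a change of basis with determinant $g_0+\eps g_1$ changes it by $[\theta(g_1/g_0)]=0$. Using a basis pulled back from $W^1$, we see from Proposition \ref{prop:constant}(ii) that \eqref{eq:derivative} vanishes. Since $N(t)>0$ by \eqref{eq:Nt}, we get $d_j=0$ for $j\geq1$. Thus $W^1$ has rank $d_0=1$.

\emph{Step 2: a contradiction.} We can now apply Proposition \ref{prop:main}. After shrinking, we obtain $a\in\OO(B)^\times$ and $v\in H^0(E(\ur(a)^{-1}))$. Take any $s$ in the new system, with notation as above. For every $\xi\in T_xB$, the generator $v(x)$ of $\ell$ lifts to an element of $H^0(\xi^*(E(\ur(a)^{-1})))$. So the obstruction to such a lift, which lies in $H^1(E_x\otimes\ell^{-1})$, vanishes.

Project this obstruction to $H^1((E_x/\ell)\otimes\ell^{-1})$. The variation of $\psi\ur(a)$ acts by scalars, so it contributes nothing to the projection. Thus the projection is the image of the class of $\xi^*D$ under
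\begin{equation}\label{eq:composite}
H^1(\End D_x)\longrightarrow H^1(\Hom(D',D''))\longrightarrow H^1((E_x/\ell)\otimes\ell^{-1}),
\end{equation}
where we identify $\Hom(D',D'')$ with $\gr_1E_x\otimes\ell^{-1}$. Since $\xi$ is arbitrary, the composite \eqref{eq:composite} is zero.

However, the first map is surjective by \eqref{eq:H2}. The second is injective by Lemma \ref{lem:vanish}, because the $\gr_jE_x$ with $j\geq2$ have no integral weight. The middle term is nonzero by the Euler characteristic formula. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
By Lemma \ref{lem:generic} and Proposition \ref{prop:red}, there is a dense open set $\Omega\subseteq X$ of generic points at which $D_x$ is irreducible.

\begin{lemma}\label{lem:split}
Let $x\in\Omega$, and let $K'/K$ be a finite Galois extension such that $\Drig(V_x|_{G_{K'}})$ is reducible. Then $V_x|_{G_{K'}}$ is a direct sum of at least two pairwise non-isomorphic irreducible representations.
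\end{lemma}
\begin{proof}
Put $M=\Drig(V_x|_{G_{K'}})$. At each embedding, its Sen weights are distinct modulo $\Z$.

Let $M_1,M_2$ be saturated submodules of $M$ with $M_1\cap M_2=0$. We claim that $M_1\oplus M_2$ is saturated. It agrees with its saturation after inverting $t$, so the two have the same Sen weights modulo $\Z$. Hence $M_1$ and $M_2$ have no common weight at any embedding. Their fibres at each zero of $t$ are therefore linearly independent, which proves the claim.

Now take a maximal family of irreducible saturated submodules of $M$ whose sum $M_0$ is direct. By the claim, $M_0$ is saturated. By maximality, it contains every irreducible saturated submodule of $M$. So it is Galois stable, and descends to a nonzero saturated submodule of $D_x$. Hence $M_0=M$. There are at least two summands, and they have distinct weights. The lemma follows because $\Drig$ is exact and fully faithful.
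\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $K''$ be the compositum of all extensions of $K$ of degree at most $n$; it is a finite Galois extension. Let $Z\subseteq X$ be the Zariski closed set where $\dim\End_{G_{K''}}(V_x)\geq2$.

Suppose that $x\in\Omega$ belongs to the set in the theorem. We may take $K'/K$ Galois. The group $G_K$ permutes the summands in Lemma \ref{lem:split}, and there are at most $n$ of them. So each is stable under $G_{K''}$, and $x\in Z$. It is therefore enough to show that $Z$ contains no ball $B\subseteq\Omega$.

Suppose that it does. After shrinking $B$, the module $\End_{G_{K''}}(V|_B)$ is locally free and its formation commutes with base change. Let $x\in B$. Then $\Drig(V_x|_{G_{K''}})$ has a nonscalar endomorphism, so it is reducible. By Lemma \ref{lem:split}, $V_x|_{G_{K''}}=\bigoplus V_i$. For every tangent vector $\xi$ at $x$, the projectors onto the $V_i$ lift to orthogonal idempotents of $\End_{G_{K''}}(\xi^*V)$.

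Put $\mathfrak{n}=\bigoplus_{i\neq j}\Hom(V_i,V_j)$, a nonzero $G_K$-stable direct summand of $\End V_x$. We have just shown that the restriction map $H^1(G_K,\mathfrak{n})\to H^1(G_{K''},\mathfrak{n})$ is zero. But it is injective, and its source is nonzero by the Euler characteristic formula. This contradiction completes the proof.
\end{proof}

\section{The infinite fern}
In this section we apply Theorem \ref{thm:family} to eigenvarieties. We first list the properties that we use.

Let $X$ now be any reduced rigid space. Let $(K_v)$ be a finite collection of finite extensions of $\Qp$, and for each $v$ let $D_v$ be a family of $\pg$-modules of rank $n$ for $K_v$ over $X$. Let $\TT_v$ be the space of characters of $K_v^\times$. Consider a rigid space $\EE$ with morphisms
\[
\pi:\EE\to X,\qquad\delta=(\delta_v):\EE\to\prod_v\TT_v^n
\]
satisfying the following conditions.
\begin{enumerate}
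\item[(a)] The morphism $\delta$ is finite.
\item[(b)] Let $y\in\EE$. If the Sen weights of $D_{v,\pi(y)}$ at each embedding are distinct modulo $\Z$, then $D_{v,\pi(y)}$ has a triangulation with parameter $\delta_v(y)$.
\item[(c)] Every irreducible component of $\EE$ has a point $y$ such that all the $D_{v,\pi(y)}$ are non-resonant.
\end{enumerate}

\begin{theorem}\label{thm:fern}
Suppose that every irreducible component of $X$ which meets $\pi(\EE)$ has dimension greater than $\dim\EE$. Then $\pi(\EE)$ is nowhere dense in $X$.
\end{theorem}
\begin{proof}
Otherwise $\pi(\EE)$ is dense in a ball $B$. Since $B$ is smooth and connected, it meets only one irreducible component $S$ of $X$. An irreducible component of $\EE$ which meets $\pi^{-1}(B)$ must map into $S$. So by (c), each $D_v$ has a non-resonant fibre over $S$.

By Lemma \ref{lem:weights}, we may shrink $B$ so that (b) applies to every $v$ and every point over $B$. Apply Theorem \ref{thm:family} to the dense system $\Sigma=\pi^{-1}(B)$, for each $v$ in turn. After shrinking, $\delta(\Sigma)$ lies in the image of a morphism $B\to\prod_v\TT_v^n$, and hence in an affinoid open subset $A$. By (a), the space $\delta^{-1}(A)\cap\pi^{-1}(B)$ is quasi-compact. It contains $\Sigma$, so its image in $B$ is dense. Lemma \ref{lem:dim} gives $\dim\EE\geq\dim S$, a contradiction.
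\end{proof}

We turn to the two standard examples. In both, the residual representation $\overline{V}$ is absolutely irreducible and automorphic. We fix a tame level, and a finite set of places containing those above $p$ and $\infty$ and those in the level. We let $X$ be the reduced rigid generic fibre of the ring parametrizing the deformations of $\overline{V}$ which are unramified outside this set.

First let $\overline{V}$ be a $2$-dimensional modular representation of $G_{\mathbb{Q}}$. Let $\mathcal{C}$ be the corresponding part of the eigencurve \cite{CM}, \cite{Bu}. Its image in $X$ lies in the reduced subspace $X_0$ where $0$ is a Sen weight at $p$. Let $\mathcal{W}$ be the disc of residually trivial characters of $\mathrm{Gal}(\mathbb{Q}(\mu_{p^\infty})/\mathbb{Q})$. Twisting defines a map $\mathcal{C}\times\mathcal{W}\to X$.

\begin{corollary}\label{cor:GM}
The image of $\mathcal{C}$ is nowhere dense in $X_0$, and the image of $\mathcal{C}\times\mathcal{W}$ is nowhere dense in $X$.
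\end{corollary}
\begin{proof}
At an odd absolutely irreducible point $x$, the global Euler characteristic formula gives $h^1(\End V_x)-h^2(\End V_x)=3$. So the components of $X$ through $x$ have dimension at least $3$, and those of $X_0$ through $x$ have dimension at least $2$.

It remains to check (a), (b) and (c). Let $a_p$ be the eigenvalue of $U_p$. By \cite[Theorem 6.3]{Ki1}, at every point of $\mathcal{C}$ there is a nonzero map from $\RR(\ur(a_p))$ to the $\pg$-module at $p$, with the appropriate normalization of the Galois representation. If the two weights are distinct modulo $\Z$, its image is saturated, since otherwise a negative integer would be a weight along with $0$. This gives (b), with $\delta_1=\ur(a_p)$ and $\delta_2$ determined by the determinant. On $\mathcal{C}\times\mathcal{W}$ we twist both parameters.

The curve $\mathcal{C}$ is finite over the product of weight space and $\mathbb{G}_m$, which gives (a). The weight is nonconstant on each irreducible component of $\mathcal{C}$, which gives (c).
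\end{proof}

Next let $p>2$, and let $F/F^+$ be a CM extension in which all places above $p$ split. Consider a definite unitary group for $F/F^+$ in $n\geq2$ variables which is isomorphic to $\mathrm{GL}_n$ at these places. Let $\overline{V}$ be a representation of $G_F$ which is automorphic for this group, and let $X$ parametrize its conjugate self-dual deformations. Let $\EE$ be the corresponding part of the eigenvariety. The image of $\EE$ in $X$ is the infinite fern of \cite{Ch1}, \cite{HMS}.

\begin{corollary}\label{cor:U}
The image of $\EE$ is nowhere dense in $X$.
\end{corollary}
\begin{proof}
We use the following standard facts, for which see \cite{Ch1}, \cite{BHS}, \cite{HMS}. The space $\EE$ is equidimensional of dimension $n[F^+:\mathbb{Q}]$. It is finite over the character space $\prod_{v\mid p}\TT_v^n$ of the diagonal torus, and each of its irreducible components has open image in weight space. With the usual normalization of $\delta$, the Sen weights at a point $y$ are the weights of $\delta(y)$. This gives (a) and (c).

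By \cite[Theorem 6.3.13]{KPX}, the module $D_{v,\pi(y)}$ has a triangulation whose parameter differs from $\delta_v(y)$ by algebraic characters. Both parameters give the same Sen weights. When these are distinct modulo $\Z$, the algebraic characters must be trivial. This gives (b).

Finally, by the global Euler characteristic formula, the components of $X$ which meet the fern have dimension at least $\frac{n(n+1)}{2}[F^+:\mathbb{Q}]$. This exceeds $\dim\EE$ because $n\geq2$, and Theorem \ref{thm:fern} applies.
\end{proof}

\begin{remark}
It is essential to the proofs that we use all $\Qbar$-points. The constancy in Proposition \ref{prop:constant} comes from the fact that $\Zp$ has empty interior in $\Qbar$. We make no claim about density in the set of $\Qp$-rational points.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:B} holds without a non-resonant fibre. Also, Corollary \ref{cor:GM} shows that the limits of finite slope points form a nowhere dense subset of $X_0$, but it does not decide whether a given classical form of infinite slope is such a limit, which is the problem considered in \cite{CS}.
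\end{remark}

\end{document}
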